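\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Hardy-H\'enon parabolic equations]
{An elementary proof of Liouville-type theorems for Hardy-H\'enon parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the equation $u_t-\Delta u=|x|^a|u|^{p-1}u$ has no nontrivial nonnegative entire solution when $p>1$ is below the Hardy-Sobolev exponent. One argument covers all dimensions and all admissible $a$, without boundedness or symmetry. It also applies to radial solutions with a bounded number of sign changes. No other Liouville-type theorem, elliptic or parabolic, is used.
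\end{abstract}

\maketitle

\section{Introduction}
This note is concerned with the equation
\begin{equation}\label{eq}
u_t-\Delta u=|x|^a|u|^{p-1}u,\qquad (x,t)\in\Omega\times(T_1,T_2),
\end{equation}
where $\Omega$ is $\R^N$ or a ball $B_R=\{|x|<R\}$, and where $N\ge1$, $p>1$ and $a>-\min\{2,N\}$.

We use the notion of solution of Phan \cite{Ph}. For $a\ge0$, solutions are of class $C^{2,1}$. For $a<0$, they are continuous everywhere and classical away from $x=0$. When $a<0$ and $N=1$, the equation must also hold across $x=0$ in the sense of distributions. A solution in $\R^N\times\R$ is called entire.

The relevant exponents are
\[
p_S(a):=\begin{cases}\frac{N+2+2a}{N-2}&\text{if }N\ge3,\\ \infty&\text{if }N\le2,\end{cases}
\qquad\quad
p_B:=\begin{cases}\frac{N(N+2)}{(N-1)^2}&\text{if }N\ge2,\\ \infty&\text{if }N=1.\end{cases}
\]
Note that $p<p_S(a)$ is equivalent to
\begin{equation}\label{sigma}
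\sigma:=\frac14\Big(\frac{N+a}{p+1}-\frac{N-2}{2}\Big)>0.
\end{equation}

\subsection{Liouville-type theorems}
Let first $a=0$. Positive steady states in $\R^N$ were ruled out for $p<p_S(0)$ by Gidas and Spruck \cite{GS}. Positive entire solutions were ruled out by Bidaut-V\'eron \cite{BV} for $p<p_B$ and by Quittner \cite{Q} for $p<p_S(0)$. See \cite{PQ,PQS,BPQ} for radial solutions, and \cite{GOX,WZ} for recent approaches to unweighted equations.

For the weighted equation, we recall two results. If $u$ is radial, $z_{(0,R)}(u(t))$ denotes the number of sign changes of $r\mapsto u(r,t)$ in $(0,R)$.

\medskip
\noindent{\bf Theorem A} (Phan \cite[Theorems 1.1 and 1.2]{Ph}){\bf.}
{\it An entire solution $u$ of \eqref{eq} is zero in each of the following cases:

\noindent (i) $p<\min\{p_B,p_S(a)\}$, and $u$ is bounded and nonnegative;

\noindent (ii) $p<p_S(a)$, and $u$ is bounded, nonnegative and radial;

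\noindent (iii) $p<p_S(a)$, $u$ is radial, and $\sup_t z_{(0,\infty)}(u(t))<\infty$.}

\medskip
\noindent{\bf Theorem B} (Guo, Wang and Yuan \cite{GWY}){\bf.}
{\it If $N\ge3$, $a\ge0$ and $p<p_S(a)$, then every nonnegative entire solution of \eqref{eq} is zero.}

\medskip
The proof of Theorem A obtains spatial decay from the unweighted parabolic Liouville-type theorems, by doubling and rescaling. A Lyapunov functional then reduces the problem to the weighted elliptic Liouville-type theorem (see \cite{PhS}). The proof of Theorem B adapts the potential-theoretic method introduced by OpenAI \cite{OAI} for the elliptic H\'enon-Lane-Emden system.

Our aim is a simple direct proof of the next two theorems, which together contain Theorems A and B.

\begin{theorem}\label{th1}
If $1<p<p_S(a)$, then the only nonnegative entire solution of \eqref{eq} is $u\equiv0$.
\end{theorem}

\begin{theorem}\label{th2}
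If $1<p<p_S(a)$, then the only radial entire solution of \eqref{eq} with $\sup_t z_{(0,\infty)}(u(t))<\infty$ is $u\equiv0$.
\end{theorem}

\begin{remark}{\rm
(a) The range of $p$ cannot be enlarged, since positive radial steady states exist for $p\ge p_S(a)$; see \cite[Remark 1.1]{Ph}.

(b) Our contribution is the proof rather than the range. In the cases of Theorem~\ref{th1} outside Theorem B one has $p<p_S(0)$, so that \cite{Q} can take the place of \cite{BV} in the scheme of \cite{Ph}.}
\end{remark}

\subsection{A local energy estimate}
Both theorems follow by scaling from one universal bound. Consider the ellipsoids
\[
E_r=\{(x,t):\ |x|^2+\sigma^2t^2<r^2\}.
\]

\begin{theorem}\label{th3}
Let $1<p<p_S(a)$ and let $u$ solve \eqref{eq} in $B_3\times(-3/\sigma,3/\sigma)$. Suppose that
\begin{equation}\label{hyp}
u\ge0,\qquad\text{or}\qquad u\text{ is radial and }z_{(0,3)}(u(t))\le M\text{ for all }t.
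\end{equation}
Then
\[
\iint_{E_1}\big(u_t^2+|\nabla u|^2+|x|^a|u|^{p+1}\big)\,dx\,dt\le C,
\]
where $C$ depends only on $N,p,a$ and, in the second case, on $M$.
\end{theorem}

When the energy and Pohozaev identities are localized, only one term of top order causes difficulty, the so-called pressure. The proof of Theorem~\ref{th3} has three ingredients:
\begin{enumerate}
\item an inequality for arbitrary nonnegative functions with compact support, which bounds the pressure by means of the chords of the superlevel sets (Lemma~\ref{lem1});
\item the fact that these chords are short in most directions (Lemma~\ref{lem2});
\item a space-time cut-off for which the mixed terms of the two identities cancel (Section~\ref{sec3}).
\end{enumerate}

\begin{remark}{\rm
(a) The closest earlier works are \cite{OAI} and \cite{GWY}. The idea of estimating the pressure through pairs of intervals and an average over directions is due to \cite{OAI}. Inequality \eqref{pair} below is the equal-weight case of the interval inequality of \cite[Section 4]{OAI} and \cite[Section 3.1]{GWY}, with a different kernel. Its mechanism is that two intervals interact more when their midpoints are closer, as in Brock's continuous Steiner symmetrization \cite{Br}. The passage from a pressure estimate to a local energy bound, and then to the parabolic Liouville property, is the plan of \cite{GWY}. For the unweighted elliptic system, a pressure estimate also appears in \cite{LE}. The coupling of the two identities is familiar from Ilmanen's work \cite{Il}, and the final iteration is that of Giaquinta and Giusti \cite{GG}.

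(b) In \cite{OAI,GWY}, the solution is expressed through a Newton or resolvent potential of the source, and the intervals come from level sets of that source. This calls for a priori mass bounds, weights attached to the intervals, and estimates of nonlocal remainders. We use instead the level sets of the cut-off solution itself, and the heat kernel at a time tending to zero. The result is the local inequality \eqref{chord}, which has no remainder and in which $u_t$ is simply a part of the residual $h$. Our cut-offs are log-concave, so they enter this inequality, together with $|x|^a$, with a favorable sign. The lengths of the chords are then controlled by one integration by parts. Thus the potentials, the mass bounds and the interval weights all disappear, as do the restrictions $N\ge3$ and $a\ge0$.}
\end{remark}

Section~\ref{sec2} is devoted to the pressure. Theorems~\ref{th1}--\ref{th3} are proved in Section~\ref{sec3}. The Appendix justifies the integrations by parts across $x=0$.

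\section{Pressure estimates}\label{sec2}
For a solution $u$ of \eqref{eq}, we write
\begin{gather*}
W=|x|^a|u|^{p+1},\qquad F=u_t^2+|\nabla u|^2+W,\qquad L=\frac12|\nabla u|^2-\frac{W}{p+1},\\
V=(x\cdot\nabla u)\nabla u-Lx,\qquad P=x\cdot V=(x\cdot\nabla u)^2-|x|^2L.
\end{gather*}
Multiplying \eqref{eq} by $u_t$, by $x\cdot\nabla u$ and by $u$ gives the classical identities
\begin{align}
u_t^2&=\Div(u_t\nabla u)-L_t,\label{id1}\\
u_t\,x\cdot\nabla u+\frac{N+a}{p+1}W-\frac{N-2}{2}|\nabla u|^2&=\Div V,\label{id2}\\
|\nabla u|^2-W&=\tfrac12(\Delta-\partial_t)(u^2).\label{id3}
\end{align}
By Lemma~\ref{lemA}, $F$ is locally integrable and these identities hold in distributions, the origin included. The pressure $P$ appears when \eqref{id2} is tested with a radial cut-off. In this section we bound it from above.

The first two lemmas do not involve equation \eqref{eq}. Let $D\subset B_2$ be open and convex, and let $v\in C^2(\R^N)$ be nonnegative and vanish outside $D$. Let $b\ge0$ be a convex function on $D$ such that $bv^p$ is bounded. For a unit vector $e$, put $v_e=e\cdot\nabla v$ and
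\[
h=\Delta v+bv^p,\qquad \Pi_e=v_e^2-\frac12|\nabla v|^2+\frac{bv^{p+1}}{p+1},
\]
both being zero outside $D$.

If $v(x)>0$, let $\ell_e(x)$ be the length of the longest closed segment which contains $x$, is parallel to $e$, and on which $v\ge v(x)$. If $v(x)=0$, let $\ell_e(x)=0$. Then $0\le\ell_e\le4$. The function $(x,e)\mapsto\ell_e(x)$ is Borel, since it is upper semicontinuous where $v(x)>0$.

\begin{lemma}\label{lem1}
For every unit vector $e$,
\begin{equation}\label{chord}
\int\Pi_e\,dx\le\frac12\int \ell_e\,|v_e|\,h\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=\frac12\ell_e|v_e|$. We treat the two terms of $\int Zh$ separately.

{\it Step 1. The nonlinear term.}
Let $\Lambda$ be a line parallel to $e$, with coordinate $s=x\cdot e$. By Sard's theorem, almost every $\lambda>0$ is a regular value of $v|_\Lambda$. For such $\lambda$, the set $\Lambda\cap\{v\ge\lambda\}$ is a finite union of disjoint compact intervals $I$. Their endpoints are exactly the points of $\Lambda$ where $v=\lambda$, and $\ell_e=|I|$ at both endpoints of $I$. Denote by $\langle H\rangle_I$ the mean of the values of a function $H$ at these two endpoints. The layer-cake formula and the change of variable $\lambda=v(s)$ give, for bounded Borel $H$,
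\begin{equation}\label{slice}
\int_\Lambda Hv\,ds=\int_0^\infty\sum_I\int_IH\,ds\,d\lambda,\qquad
\int_\Lambda HZ\,ds=\int_0^\infty\sum_I|I|\,\langle H\rangle_I\,d\lambda.
\end{equation}
We use the second formula with $H=v$ and with $H=bv^p$. Here $\langle v\rangle_I=\lambda$, and $|I|\langle bv^p\rangle_I=\lambda^p|I|\langle b\rangle_I\ge\lambda^p\int_Ib$ by convexity. Integrating in $\lambda$ and over all lines, we get
\begin{equation}\label{nonlin}
2\int Zv=\int v^2,\qquad \int Z\,bv^p\ge\int\frac{bv^{p+1}}{p+1}.
\end{equation}

{\it Step 2. Two intervals.}
Let $g\in C^1(\R)$ be even and nonincreasing on $[0,\infty)$. We claim that any two compact intervals $I,I'$ satisfy
\begin{equation}\label{pair}
|I|\,\langle g*1_{I'}\rangle_I+|I'|\,\langle g*1_I\rangle_{I'}
\ge\int_I\int_{I'}\big[2g(s-s')+(s-s')g'(s-s')\big]\,ds'\,ds.
\end{equation}
Let $2\alpha,2\alpha'$ be their lengths and $m$ the difference of their midpoints. Set
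\[
\Phi(\alpha,\alpha',m)=\int_I\int_{I'}g(s-s')\,ds'\,ds=\big(g*1_{[-\alpha,\alpha]}*1_{[-\alpha',\alpha']}\big)(m).
\]
The left side of \eqref{pair} equals $\alpha\Phi_\alpha+\alpha'\Phi_{\alpha'}$. The right side equals $\alpha\Phi_\alpha+\alpha'\Phi_{\alpha'}+m\Phi_m$, as one sees by differentiating
\[
\Phi(\theta\alpha,\theta\alpha',\theta m)=\theta^2\int_I\int_{I'}g(\theta(s-s'))\,ds'\,ds
\]
at $\theta=1$. Now $g*1_{[-\alpha,\alpha]}$ is again even and nonincreasing on $[0,\infty)$, because its derivative is $g(s+\alpha)-g(s-\alpha)$. Using this twice, we find $m\Phi_m\le0$, which is \eqref{pair}.

{\it Step 3. The Laplacian.}
Let $\tau>0$, and let $\Lambda,\Lambda'$ be lines parallel to $e$ at distance $\delta$. The heat kernel between their points is $g(s-s')$, where
\[
g(s)=(4\pi\tau)^{-N/2}\exp\Big(-\frac{\delta^2+s^2}{4\tau}\Big),\qquad 2g+sg'=g-2\tau g''.
\]
Sum \eqref{pair} over the intervals $I$ of level $\lambda$ on $\Lambda$ and $I'$ of level $\lambda'$ on $\Lambda'$. Integrate in $\lambda,\lambda'$ using \eqref{slice}, and then over all pairs of lines. Everything converges absolutely, since $g,g''$ are bounded and $v,Z\in L^1$. We obtain
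\[
2\int Z\,e^{\tau\Delta}v\ge\int v\,e^{\tau\Delta}(v-2\tau v_{ee}).
\]
Subtract the equality in \eqref{nonlin}, divide by $2\tau$ and let $\tau\to0$. Since $(e^{\tau\Delta}v-v)/\tau\to\Delta v$ uniformly, this yields
\[
\int Z\,\Delta v\ge\int v\Big(\frac12\Delta v-v_{ee}\Big)=\int\Big(v_e^2-\frac12|\nabla v|^2\Big).
\]
Adding the inequality in \eqref{nonlin} gives \eqref{chord}.
\end{proof}

\begin{lemma}\label{lem2}
There is $C=C(N)$ such that, for every unit vector $e$ and $0<\eps<1$,
\[
\int\Pi_e\le C\eps\int\big(|\nabla v|^2+h^2\big)+C\eps^{-4N-1}\int v^2.
\]
\end{lemma}

\begin{proof}
Let $\mu(\lambda)=|\{x\in D:v(x)\ge\lambda\}|$. Polar coordinates centered at $x$ show that
\[
\int_{S^{N-1}}\ell_\omega(x)^N\,d\omega\le C\mu(v(x)),
\]
where $d\omega$ is the counting measure if $N=1$. The function $G(s)=\int_s^\infty\mu(\lambda)\,d\lambda$ is Lipschitz on $[0,\infty)$, and $0\le G\le\|v\|_1$. Since $\Delta v\le h$,
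\[
\int\mu(v)|\nabla v|^2=-\int\nabla\big(G(v)\big)\cdot\nabla v=\int G(v)\Delta v\le\|v\|_1\|h\|_1\le C\|v\|_2\|h\|_2.
\]
The cap $\{\omega\in S^{N-1}:|\omega-e|\le\eps\}$ has measure at least $c\,\eps^{N-1}$. By the last two displays, it contains a direction $\omega$ such that
\[
\int\ell_\omega^N|\nabla v|^2\le C\eps^{1-N}\|v\|_2\|h\|_2.
\]
We apply Lemma~\ref{lem1} in this direction. As $\ell_\omega^2\le\eps^2+16(\ell_\omega/\eps)^N$, it gives
\[
\int\Pi_\omega\le\eps\int h^2+\frac1\eps\int\ell_\omega^2|\nabla v|^2
\le\eps\int\big(h^2+|\nabla v|^2\big)+C\eps^{-2N}\|v\|_2\|h\|_2.
\]
The lemma follows from Young's inequality and $|\Pi_e-\Pi_\omega|\le2\eps|\nabla v|^2$.
\end{proof}

We now return to solutions of \eqref{eq}. Until the end of Section~\ref{sec3}, constants $C$ depend only on $N,p,a$ and, in the second case of \eqref{hyp}, on $M$.

\begin{lemma}\label{lem3}
Let $u$ be as in Theorem~\ref{th3}, and fix a time at which $F\in L^1(B_2)$. Let $0<R\le2$, $d=(R^2-|x|^2)_+$ and $k=12N+3$. Then, for $0<\rho<1$,
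\begin{equation}\label{press}
\int d^6P\,dx\le C\int_{B_R}\big(\rho F+\rho^{-k}u^2\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\R^N$, let
\[
D_y=\{x\in B_R:|x-y|<\rho\},\qquad \chi_y(x)=d(x)^3\Big(1-\frac{|x-y|^2}{\rho^2}\Big)_+^3.
\]
The function $\chi=\chi_y$ is $C^2$ and satisfies $\chi+\rho|\nabla\chi|+\rho^2|\Delta\chi|\le C$. We claim that, if $u$ does not change sign in $D_y$, then
\begin{equation}\label{loc}
\int\chi_y^2P\,dx\le C\int_{D_y}\big(\rho F+\rho^{-k}u^2\big)\,dx.
\end{equation}

Let $A=1+\sqrt{|a|/(p-1)}$. If $D_y$ is empty or meets $B_{A\rho}$, then \eqref{loc} follows from $|P|\le C|x|^2F$. So assume that $|x|\ge A\rho$ in $D_y\ne\emptyset$ and, replacing $u$ by $-u$ if necessary, that $u\ge0$ there. Take
\[
D=D_y,\qquad v=\chi u,\qquad b=|x|^a\chi^{1-p}.
\]
The function $b$ is convex in $D$, because
\[
\nabla^2\log b\ge\Big(\frac{6(p-1)}{\rho^2}-\frac{|a|}{|x|^2}\Big){\rm Id}\ge0.
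\]
By \eqref{eq}, we have $h=\chi u_t+2\nabla\chi\cdot\nabla u+u\Delta\chi$. Hence $|\nabla v|^2+h^2\le C\rho^{-2}F+C\rho^{-4}u^2$, and Lemma~\ref{lem2} with $\eps=\rho^3$ bounds $\int\Pi_e$ by the right side of \eqref{loc}, for every $e$. Fix $x_0\in D$ and choose $e=x_0/|x_0|$. In $D$ we have $|x-x_0|\le2\rho$, $bv^{p+1}=\chi^2W$ and $|\nabla v-\chi\nabla u|\le Cu/\rho$. Therefore
\[
\big|\chi^2P-|x_0|^2\,\Pi_e\big|\le C\big(\rho F+\rho^{-3}u^2\big)\quad\text{in }D,
\]
and \eqref{loc} follows.

{\it A. Nonnegative solutions.} Since $\int\chi_y(x)^2\,dy=c_N\rho^Nd(x)^6$ with $c_N>0$, we get \eqref{press} by integrating \eqref{loc} in $y$ and dividing by $\rho^N$.

{\it B. Radial solutions with at most $M$ sign changes.} We argue in the same way, but must add the contribution of those $y$ for which $u$ changes sign in $D_y$. All these sets $D_y$ lie in a union $S\subset B_R$ of at most $M$ spherical shells, each of width at most $4\rho$. For radial $u$, we have $P=|x|^2\big(\frac12|\nabla u|^2+\frac{W}{p+1}\big)\ge0$. So the additional term is at most $C\int_SP$. By \eqref{id2} and Lemma~\ref{lemA},
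\[
\int_{\partial B_s}P=s\int_{B_s}\Div V\le C\int_{B_R}F,\qquad 0<s<R.
\]
Thus $\int_SP\le CM\rho\int_{B_R}F$, and \eqref{press} holds again.
\end{proof}

\section{Energy estimate and Liouville-type theorems}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{th3}]
Put $J(r)=\iint_{E_r}F$. By Lemma~\ref{lemA}, $J(2)<\infty$. Let $r>1$ and $\rho>0$ satisfy $r+\rho\le2$, and set
\[
d=(r^2-|x|^2-\sigma^2t^2)_+,\qquad \varphi=\frac{d^8}{16},\qquad \eta=d^7.
\]
Then $\nabla\varphi=-\eta x$, $\nabla\eta=-14d^6x$ and $\varphi_t=-\sigma^2t\eta$.

{\it Step 1. The three identities.}
Let $\beta=\frac{N-2}2+2\sigma=\frac{N+a}{p+1}-2\sigma$. Test \eqref{id1} with $\varphi$, \eqref{id2} with $\eta$ and \eqref{id3} with $\beta\eta$, and add. The two terms $\iint\eta u_t\,x\cdot\nabla u$ cancel, and we are left with
\[
\iint\Big[\varphi u_t^2+2\sigma\eta\big(|\nabla u|^2+W\big)\Big]
=\iint\Big[\varphi_tL+14d^6P+\frac\beta2(\Delta\eta+\eta_t)u^2\Big].
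\]
In $E_r$ we have $\sigma|t|\le2$, so that $|\varphi_tL|\le\sigma\eta(|\nabla u|^2+W)$. This term is absorbed by the left side. To the pressure we apply Lemma~\ref{lem3} with $R^2=r^2-\sigma^2t^2$, for almost every $|t|<r/\sigma$. Since $\sigma>0$ and $d\le4$, we obtain
\begin{equation}\label{main}
\iint d^8F\le C\rho J(r)+C\rho^{-k}\iint_{E_r}u^2.
\end{equation}

{\it Step 2. The lower order term.}
Let $0<\delta\le\rho$. For $\delta/2\le|x|\le2$ we have $|x|^a\ge c\,\delta^{|a|}$, and Young's inequality gives
\[
u^2\le\delta W+C\delta^{-m},\qquad m=\frac{2(1+|a|)}{p-1}.
\]
Near the origin we use Poincar\'e's inequality in the form
\[
\int_{B_\delta}u^2\le C\delta^2\int_{B_\delta}|\nabla u|^2+C\int_{B_\delta\setminus B_{\delta/2}}u^2.
\]
Since $B_\delta\times(-r/\sigma,r/\sigma)\subset E_{r+\rho}$, these inequalities imply
\[
\iint_{E_r}u^2\le C\delta J(r+\rho)+C\delta^{-m}.
\]
With $\delta=\rho^{k+1}$ and $n=k+(k+1)m$, estimate \eqref{main} becomes
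\begin{equation}\label{iter}
\iint d^8F\le C\rho J(r+\rho)+C\rho^{-n}.
\end{equation}

{\it Step 3. Iteration.}
Let $r_j=2-2^{-j}$ for $j\ge0$. Apply \eqref{iter} with $r=(r_j+r_{j+1})/2$ and $\rho=2^{-8j}\theta$, where $0<\theta\le1/4$. Then $r+\rho\le r_{j+1}$, and $d\ge2^{-j-1}$ in $E_{r_j}$. Hence
\[
J(r_j)\le C\theta J(r_{j+1})+C\theta^{-n}K^j,\qquad K=2^{8(n+1)},
\]
with $C$ independent of $j$ and $\theta$. Fix $\theta$ so small that $C\theta\le1/(2K)$. By induction,
\[
J(1)\le(2K)^{-j}J(2)+C\theta^{-n}\sum_{i=0}^{j-1}2^{-i}.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
For every $R>0$, the function $R^{(2+a)/(p-1)}u(Rx,R^2t)$ solves \eqref{eq} and satisfies \eqref{hyp}, with $M$ independent of $R$. Theorem~\ref{th3} therefore gives
\[
\iint_{Q_R}\big(u_t^2+R^{-2}|x|^a|u|^{p+1}\big)\le CR^{-\nu},\qquad
Q_R=\{(Rx,R^2t):(x,t)\in E_1\},
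\]
where, by \eqref{sigma},
\[
\nu=\frac{2(2+a)}{p-1}+2-N=\frac{8\sigma(p+1)}{p-1}>0.
\]
Letting $R\to\infty$, we find $u_t\equiv0$. Since $Q_R$ contains $B_{R/2}\times\{|t|<R^2/(2\sigma)\}$, the same estimate now yields $\int_{B_{R/2}}|x|^a|u|^{p+1}dx\le CR^{-\nu}$. Hence $u\equiv0$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{lemA}
Let $u$ solve \eqref{eq} in $Q=\Omega\times(T_1,T_2)$. Then the weak derivatives $\nabla u$, $u_t$, $\nabla u_t$ belong to $L^2_{loc}(Q)$, and \eqref{id1}--\eqref{id3} hold in $\mathcal D'(Q)$. Moreover, let $\overline{B_s}\subset\Omega$ and $\psi\in C^1(\overline{B_s})$. At any time at which $F\in L^1(B_s)$, the divergence theorem holds for $\psi V$ in $B_s$.
\end{lemma}

\begin{proof}
Write $f=|x|^a|u|^{p-1}u$ and let $\xi\in C_0^\infty(Q)$. In this proof, constants may depend on $u$ and $\xi$.

{\it Step 1.} We show that $\nabla u\in L^2_{loc}(Q)$ and that $u_t-\Delta u=f$ in $\mathcal D'(Q)$. Only $a<0$ needs an argument.

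If $N\ge2$, a point has zero capacity. So there are smooth functions $0\le\zeta_j(x)\le1$, vanishing near $0$, with $\zeta_j\to1$ a.e.\ and $\|\nabla\zeta_j\|_2\to0$. Testing \eqref{eq} with $\xi^2\zeta_j^2u$ gives
\[
\iint\xi^2\zeta_j^2|\nabla u|^2\le C\iint\Big[u^2\big(|\nabla(\xi\zeta_j)|^2+|\xi\xi_t|\big)+\xi^2W\Big]\le C.
\]
Thus $\nabla u\in L^2_{loc}$. We then test with $\xi\zeta_j$ and let $j\to\infty$.

If $N=1$, the equation holds in $\mathcal D'(Q)$ by definition. On an open set where $\xi=1$, the function $u$ differs from the heat potential of $\xi f\in L^\infty(\R;L^1(\R))$ by a smooth function. The bound $\|\partial_xe^{\tau\Delta}g\|_2\le C\tau^{-3/4}\|g\|_1$ then gives $u_x\in L^2_{loc}$.

{\it Step 2.} We have $|x|^a\in L^q_{loc}$ for some $q>\max\{1,N/2\}$. By the H\"older and Gagliardo-Nirenberg inequalities, for every ball $B$ and $\eps>0$,
\begin{equation}\label{form}
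\int|x|^ag^2\le\eps\int|\nabla g|^2+C_{\eps,B}\int g^2,\qquad g\in H_0^1(B).
\end{equation}
In particular $f$, and hence $u_t=\Delta u+f$, belong locally to $L^2_tH^{-1}_x$. The equation may thus be tested with compactly supported functions in $L^2_tH^1_x$.

For small $\tau>0$, let $w=(u(x,t+\tau)-u(x,t))/\tau$. On the support of $\xi$, we have $|w_t-\Delta w|\le C|x|^a|w|$. Testing with $\xi^4w$ and using \eqref{form}, we get
\[
\|\nabla(\xi^2w)\|_{L^2(Q)}\le C\|\xi w\|_{L^2(Q)}.
\]
On the other hand, $w$ is an average of time translates of $u_t$, so it is locally bounded in $L^2_tH^{-1}_x$, uniformly in $\tau$. Pairing it with $\xi^2w$ gives
\[
\|\xi w\|_{L^2(Q)}^2\le C\|\nabla(\xi^2w)\|_{L^2(Q)}.
\]
Both norms therefore stay bounded as $\tau\to0$. Hence $u_t,\nabla u_t\in L^2_{loc}$, and $F\in L^1_{loc}$. Testing \eqref{eq} with $\xi u_t$ and $\xi u$ now gives \eqref{id1} and \eqref{id3}.

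{\it Step 3.} Identity \eqref{id2} holds pointwise for $x\ne0$, where $|V|\le C|x|F$. If $F\in L^1(B_s)$ at some time, then $\Div V\in L^1(B_s)$ and
\[
\liminf_{\eps\to0}\int_{\partial B_\eps}|V|\le C\liminf_{\eps\to0}\,\eps\int_{\partial B_\eps}F=0.
\]
We apply the divergence theorem to $\psi V$ in $B_s\setminus B_\eps$ and let $\eps\to0$ along a suitable sequence. This proves the last assertion and, after integration in time, \eqref{id2} in $\mathcal D'(Q)$.
\end{proof}

\end{document}
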